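\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Gbar}{\overline{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\providecommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
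\DeclareMathOperator{\PGL}{PGL}

\title{Lehmer's problem and the iterates of the Mahler measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Mahler measure $M$ maps the algebraic numbers to themselves. We prove that Lehmer's conjecture holds for all preperiodic points of $M$ if and only if it holds for Salem numbers. We also prove that if $\beta=M(\al)$ has degree $D$ and $M(\beta)$ is neither $\beta$ nor $\beta^2$, then $\log M(\beta)\geq c(\ep)D^{1/2-\ep}$, where the exponent $1/2$ is best possible. Finally, every wandering point of $M$ is a unit.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Qbar$ be the field of algebraic numbers in $\C$. If $\al\in\Qbar$ has minimal polynomial $a_d(x-\al_1)\cdots(x-\al_d)\in\Z[x]$, then its \emph{Mahler measure} is
\[
M(\al)=\abs{a_d}\prod_{i=1}^d\max\{1,\abs{\al_i}\}.
\]
The same formula defines $M(f)$ for any nonzero polynomial $f$. \emph{Lehmer's conjecture}, which goes back to a question in \cite{Lehmer}, asserts that the values $M(\al)>1$ do not accumulate at $1$. Smyth \cite{Smyth} proved it for numbers which are not conjugate to their inverses, and Amoroso and David \cite{AD} proved it for generators of Galois extensions. In general, Dobrowolski's bound $\log M(\al)\gg(\log\log d/\log d)^3$ from \cite{Dob} has been improved only in its constant. The conjecture is open even for \emph{Salem numbers}, the algebraic integers $\tau>1$ whose other conjugates lie in the closed unit disc, at least one of them on its boundary. It is widely expected that this special case is equivalent to the whole conjecture.

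Since $M(\al)$ is again algebraic, one can form the iterates $M^n(\al)$, as was first proposed by Dubickas \cite{DubClose}. They satisfy $M(\al)\leq M^2(\al)\leq\cdots$. Either the orbit of $\al$ is finite and ends at a fixed point, and $\al$ is called \emph{preperiodic}, or the orbit is infinite, and $\al$ is called \emph{wandering}. The fixed points are the natural numbers, the Pisot numbers and the Salem numbers. Of these, only the Salem numbers could accumulate at $1$. This led Fili, Pottmeyer and Zhang to ask in \cite{FPZ1} whether Lehmer's problem can be reduced to the fixed points of $M$, and the same hope motivates their paper \cite{FPZ2}.

Earlier work on this dynamical system has mostly concerned special degrees and Galois groups. Dubickas \cite{DubNumbers} found arbitrarily long finite orbits. Fili, Pottmeyer and Zhang \cite{FPZ1} found such orbits among the units, and showed that a unit of degree $d$ whose Galois group contains $A_d$ either wanders or is mapped to a fixed point. In \cite{FPZ2} they determined which abelian fields, and which fields of degree at most five, contain wandering points. All the wandering points they found are units, and they left open whether a field can have a wandering point without having a wandering unit. Our first result settles this.

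\begin{thm}\label{thm:units}
Every wandering point of $M$ is an algebraic unit.
\end{thm}

Next we consider Lehmer's problem for the second iterate. Apart from two kinds of exceptions, it has a solution which is much stronger than a constant lower bound.

\begin{thm}\label{thm:second}
For every $\ep>0$ there is a constant $c(\ep)>0$ with the following property. Let $\al\in\Qbar$, and let $D$ be the degree of $\beta=M(\al)$. If $M(\beta)\notin\{\beta,\beta^2\}$, then
\[
\log M(\beta)\geq c(\ep)\,D^{1/2-\ep}.
\]
\end{thm}

In Section \ref{sec:examples} we show that neither exception can be omitted and that the exponent $1/2$ cannot be increased. Theorem \ref{thm:second} gives finiteness statements in which no degree is prescribed.

\begin{cor}\label{cor:finite}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For every real number $T$, there are only finitely many $\beta\in M(\Qbar)$ with $M(\beta)\leq T$ and $M(\beta)\notin\{\beta,\beta^2\}$.
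\item A given algebraic number lies in the orbit of only finitely many $\beta\in M(\Qbar)$. In particular, the size of a finite orbit is bounded in terms of its last point alone, and $\bigcap_{n\geq1} M^n(\Qbar)$ is the set of fixed points.
\end{enumerate}
\end{cor}

Our main theorem answers the question from \cite{FPZ1} for every number whose orbit reaches a fixed point, however many steps this takes.

\begin{thm}\label{thm:main}
There is an absolute constant $c>1$ with the following property. If $\al$ is preperiodic and $1<M(\al)<c$, then there is a Salem number $\tau\leq M(\al)$ such that the orbit of $\al$ ends at a power of $\tau$.

Consequently, Lehmer's conjecture holds for the set of all preperiodic points of $M$ if and only if it holds for Salem numbers.
\end{thm}

In particular, Lehmer's conjecture is true for all numbers whose orbit ends at a Pisot number. We do not prove Lehmer's conjecture, nor do we reduce it to Salem numbers for wandering points. For these, Corollary \ref{cor:finite} shows that $M^2(\al)$ is bounded away from $1$ unless $M^2(\al)=M(\al)^2$.

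Theorems \ref{thm:second} and \ref{thm:main} rest on the lower bound of Amoroso and David \cite{AD} for the heights of multiplicatively independent numbers. The idea of applying it to the conjugates of a single number is theirs, and was developed by Amoroso and Masser \cite{AM} for Galois extensions. We combine it with the classification of finite simple groups to find, for a number of small measure, many automorphisms which move very few conjugates (Section \ref{sec:galois}). These automorphisms severely restrict the multiplicative relations which can hold along an orbit of $M$. In Section \ref{sec:second} we compare two consecutive points of an orbit, using a reduction due to Dixon and Dubickas \cite{DD}. In Section \ref{sec:main} we compare the first point with the last. The proof of Theorem \ref{thm:units}, in Section \ref{sec:units}, is elementary.

\section{Preliminaries}
We write $h$ for the absolute logarithmic Weil height, and $m(\al)=\log M(\al)=\deg(\al)h(\al)$. The alternating group on a finite set $B$ is denoted by $\Alt(B)$. A complex number is called \emph{large} if its absolute value exceeds $1$.

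Let $\cV$ be the quotient of $\Qbar^*$ by the roots of unity. It is a $\Q$-vector space, which we write additively, and $[\al]$ denotes the class of $\al$. The map $\log\abs{\,\cdot\,}$ is a linear form on $\cV$. The height is a norm on $\cV$, so that $h(\lambda x)=\abs{\lambda}h(x)$ for $\lambda\in\Q$. We let $V_\al\subseteq\cV$ be the span of the classes of the conjugates of $\al$.

As in \cite{FPZ2}, a number $\al\neq0$ is \emph{torsion-free} if its conjugates have pairwise distinct classes. Equivalently, $\al$ and $[\al]$ have the same stabilizer in $\Gal(\Qbar/\Q)$. Powers of torsion-free numbers are torsion-free. If $\al$ and $\gamma$ are torsion-free and $\lambda\in\Q^*$, then comparing stabilizers and heights gives
\begin{equation}\label{eq:scaling}
[\gamma]=\lambda[\al]\quad\Longrightarrow\quad \Q(\gamma)=\Q(\al)\ \text{ and }\ M(\gamma)=M(\al)^{\abs{\lambda}}.
\end{equation}

The next three lemmas are essentially known, and we include their short proofs. The first goes back to Adler and Marcus \cite{AdlerMarcus}.

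\begin{lemma}\label{lem:perron}
Let $f\in\Z[x]$ be nonzero. Then $\beta=M(f)$ is an algebraic integer, and its other conjugates have absolute value less than $\beta$. In particular, $\beta$ is torsion-free and $M(\beta)\geq\beta$. An automorphism of $\Qbar$ fixes $\beta$ if and only if it permutes the large roots of $f$.
\end{lemma}
\begin{proof}
Up to sign, $\beta$ is the leading coefficient of $f$ times the product of the large roots. It is classical that such a product is an algebraic integer. An automorphism which permutes the large roots fixes $\beta$. Any other automorphism replaces some large roots by roots which are not large, and so decreases the absolute value. If a class in $\cV$ contained two conjugates of $\beta$, then by Galois symmetry so would $[\beta]$, which we have just excluded.
\end{proof}

Suppose that the $d$ conjugates of $\al\neq0$ are partitioned into parts of size $e$ which are permuted by the Galois group, and let $\eta$ be the product of the members of one part. Then $\eta$ is fixed by the stabilizer of that part, and $h(\eta)\leq eh(\al)$. Hence
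\begin{equation}\label{eq:norm}
\deg(\eta)\ \text{ divides }\ d/e\qquad\text{and}\qquad m(\eta)\leq (d/e)\,h(\eta)\leq m(\al).
\end{equation}
Part (ii) of the following lemma is a form of the reduction in \cite{DD}.

\begin{lemma}\label{lem:reduction}
Let $\al\in\Qbar^*$.
\begin{enumerate}[label=(\roman*)]
\item Some product $\gamma$ of conjugates of $\al$ is torsion-free and satisfies $V_\gamma=V_\al$, $\deg\gamma\leq\deg\al$ and $M(\gamma)=M(\al)$.
\item If $L/\Q$ is Galois and $M(\al)\in L$, then $M(\al)=aM(\gamma)$ for some torsion-free $\gamma\in L$ and some rational number $a\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), partition the conjugates according to their classes in $\cV$, and let $\gamma$ be the product over the part containing $\al$. Then $[\gamma]=e[\al]$. An automorphism fixing $[\gamma]$ preserves this part, and so fixes $\gamma$. Thus $\gamma$ is torsion-free of degree $d/e$, and $m(\gamma)=m(\al)$.

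For (ii), partition the conjugates into orbits of $\Gal(\Qbar/L)$, and let $\eta\in L$ be the product over one part. Put $j=d/(e\deg\eta)$. By \eqref{eq:norm}, $a=M(\al)/M(\eta)^j\geq1$. By Lemma \ref{lem:perron}, in each part either all members are large or none is. So the contributions of the large conjugates to $M(\al)$ and to $M(\eta)^j$ are equal, and $a$ is rational. Applying (i) to $\eta$ gives a torsion-free $\gamma_1\in L$ with $M(\gamma_1)=M(\eta)$, and we take $\gamma=\gamma_1^j$.
\end{proof}

The following is due to Salem \cite{Salem} for Salem numbers and to Mignotte \cite{Mignotte} for Pisot numbers.

\begin{lemma}\label{lem:rank}
If the unit $\theta>1$ is a fixed point of $M$, then $\deg\theta\leq2\dim V_\theta$.
\end{lemma}
\begin{proof}
Let $\theta$ be a Salem number with conjugates $\theta_1^{\pm1},\ldots,\theta_s^{\pm1}$, and suppose $\sum a_j[\theta_j]=0$. Applying an automorphism which sends $\theta_i$ to $\theta$, and then $\log\abs{\,\cdot\,}$, gives $a_i=0$. So $\dim V_\theta=s$.

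Let $\theta$ be a Pisot number with conjugates $\theta=\theta_1,\ldots,\theta_s$, where $s\geq2$, and suppose $\sum a_j[\theta_j]=0$. After applying an automorphism we may assume that $a_1$ is the greatest coefficient. As $\theta$ is a unit, $\sum_{j\geq2}(a_j-a_1)\log\abs{\theta_j}=0$. No term is negative, so all the $a_j$ are equal. Hence $\dim V_\theta=s-1$.
\end{proof}

Our arithmetic input is the following theorem. An explicit version is given in \cite[Corollary 1.6]{AV}.

\begin{thm}[Amoroso and David \cite{AD}]\label{thm:AD}
For every $r\geq1$ there are constants $c_r,\kappa_r>0$ such that any multiplicatively independent numbers $\al_1,\ldots,\al_r$ which generate a number field of degree $\Delta$ satisfy
\[
h(\al_1)\cdots h(\al_r)\geq c_r\,\Delta^{-1}(\log3\Delta)^{-\kappa_r}.
\]
\end{thm}

Besides the classification of finite simple groups, we use the following facts from group theory.
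\begin{enumerate}[label=(G\arabic*)]
\item\label{G:mink} (Minkowski.) The order of a finite subgroup of $\GL_r(\Q)$ is bounded in terms of $r$.
\item\label{G:ONS} (O'Nan--Scott, see \cite{LPS} or \cite[Chapter 4]{DM}.) Let $P$ be a primitive permutation group of degree $n$ with socle $T$. Then $T$ is transitive, and one of the following holds: $P\leq S_b\wr S_\ell$ in the product action, with $n=b^\ell$ and $\ell\geq2$; or $\abs{T}\leq n^2$; or $T$ is nonabelian simple and $P\leq\Aut(T)$.
\item\label{G:alt} (\cite[Theorem 5.2A]{DM}.) For large $b$, a subgroup of $A_b$ of index less than $\binom b7$ lies between the pointwise and the setwise stabilizer of a set of at most six letters. For $b>6$, the subgroups of index $b$ are the point stabilizers, and $\Aut(A_b)=S_b$.
\item\label{G:lie} There are absolute constants $C_1,C_2>0$ such that the following holds for all but finitely many simple groups $T$ of Lie type, of untwisted rank $\ell$ over $\F_q$. We have $\abs{T}\leq q^{C_1\ell^2}$ and $\abs{\Out(T)}\leq q^{C_1\ell}$ (see \cite[\S5.1]{KL}), and every faithful complex projective representation of $T$ has degree at least $q^{C_2\ell}$ (Landazuri and Seitz \cite{LS}).
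\item\label{G:scott} (Scott's lemma \cite{Scott}.) If a proper subgroup of a direct product of finitely many nonabelian finite simple groups maps onto each factor, then its image in the product of some two factors is the graph of an isomorphism.
\end{enumerate}

\section{Orbits of non-units}\label{sec:units}
We prove Theorem \ref{thm:units} by viewing $M$ as an averaging operator on the Galois group.

\begin{proof}[Proof of Theorem \ref{thm:units}]
Let $\al\neq0$ be a non-unit with minimal polynomial $a_dx^d+\cdots+a_0$, so that $\abs{a_0a_d}>1$. Let $G$ be the Galois group of its splitting field, and let $e$ be the number of large conjugates of $\al$. If $e\in\{0,d\}$, then $M(\al)$ is a natural number. So assume $0<e<d$.

For $n\geq1$ put $\beta_n=M^n(\al)$, and define $\varphi_n\colon G\to\R$ by $\varphi_n(g)=\log\abs{g\beta_n}$. The mean value of $\varphi_1$ is
\[
\Big(1-\frac ed\Big)\log\abs{a_d}+\frac ed\log\abs{a_0}>0.
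\]
Let $H_n$ be the stabilizer of $\beta_n$, and let $\Sigma_n=\{g\in G:\varphi_n(g)>0\}$, a set which contains the identity. Since $\beta_n$ is an algebraic integer, $\beta_{n+1}$ is, up to sign, the product of its large conjugates. Therefore
\[
\varphi_{n+1}(g)=\frac1{\abs{H_n}}\sum_{s\in\Sigma_n}\varphi_n(gs).
\]
So every $\varphi_n$ has positive mean value. Let $\psi_n$ be $\varphi_n$ divided by its mean value, and write $(R_s\psi)(g)=\psi(gs)$. Then $\psi_{n+1}$ is the average of the functions $R_s\psi_n$ over $s\in\Sigma_n$. Each $R_s$ preserves the Euclidean norm on $\R^G$, so
\[
\|\psi_n\|^2-\|\psi_{n+1}\|^2=\frac1{\abs{\Sigma_n}}\sum_{s\in\Sigma_n}\|R_s\psi_n-\psi_{n+1}\|^2.
\]
Hence the norms $\|\psi_n\|$ are nonincreasing, and both sides tend to $0$. As $1\in\Sigma_n$, it follows that $\max_{s\in\Sigma_n}\|R_s\psi_n-\psi_n\|\to0$.

Choose a subsequence along which $\Sigma_n$ is a fixed set $\Sigma$ and $\psi_n$ converges to some $\psi$. Let $\Gamma$ be the subgroup generated by $\Sigma$. Then $\psi$ is constant on the left cosets of $\Gamma$. Its mean value is $1$, so it is positive on some coset $g\Gamma$. The same holds for $\psi_n$ far out in the subsequence, which gives $g\Gamma\subseteq\Sigma\subseteq\Gamma$. Thus $\Sigma_n=\Gamma$ for some $n$.

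For this $n$, the function $\varphi_{n+1}$ is constant on $\Gamma$ and is not positive outside $\Gamma$. By Lemma \ref{lem:perron}, $\Gamma$ fixes $\beta_{n+1}$. So $\beta_{n+1}$ has no large conjugate other than itself, and it is a fixed point.
\end{proof}

\section{Galois groups of numbers of small measure}\label{sec:galois}
In this section we fix $0<\ep<1/2$, and $\al$ denotes a torsion-free number of degree $d$ with
\begin{equation}\label{eq:small}
0<m(\al)\leq d^{1/2-\ep}.
\end{equation}
We always assume that $d$ is sufficiently large in terms of $\ep$ and of any other fixed parameters.

Let $G$ be the Galois group of the Galois closure of $\Q(\al)$. It acts faithfully on the set $X\subseteq\cV$ of the $d$ classes of conjugates of $\al$. Let
\[
\Omega=\{\Q x:x\in X\}
\]
be the set of \emph{lines} of $\al$. All elements of $X$ have the same positive height, so the line $\Q x$ meets $X$ in $\{x\}$ or in $\{x,-x\}$. Hence $\abs{\Omega}\in\{d,d/2\}$. The kernel $E$ of the action of $G$ on $\Omega$ acts on each line by a sign, so it is an elementary abelian $2$-group. We regard $\Gbar=G/E$ as a permutation group on $\Omega$.

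\begin{prop}\label{prop:structure}
There is a $G$-invariant partition of $\Omega$ into blocks $B_1,\ldots,B_k$ of size $n\geq d^{1/2+\ep/4}$ such that $\Gbar$ contains
\[
\cA=\Alt(B_1)\times\cdots\times\Alt(B_k).
\]
\end{prop}

We first translate Theorem \ref{thm:AD} into statements about $G$. We then treat a single block, and finally all blocks together.

\subsection{Stabilizers of lines}

\begin{lemma}\label{lem:index}
Fix $r\geq1$. A subgroup of $G$ which stabilizes each of $r$ linearly independent lines in $\Omega$ has index at least $d^{r(1+\ep)/2}$.
\end{lemma}
\begin{proof}
Choose one conjugate of $\al$ on each of the lines. These conjugates are multiplicatively independent and have height at most $d^{-1/2-\ep}$. If the subgroup has index $I$, then they generate a field of degree $\Delta\leq\min\{d^r,2^rI\}$. By Theorem \ref{thm:AD},
\[
2^rI\geq c_r\,d^{r/2+r\ep}(\log3d^r)^{-\kappa_r},
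\]
which proves the lemma for large $d$.
\end{proof}

\begin{lemma}\label{lem:subdegree}
For $\om\in\Omega$, every orbit of the stabilizer $G_\om$ on $\Omega\setminus\{\om\}$ has at least $d^{1/2+\ep/4}$ elements.
\end{lemma}
\begin{proof}
Let $s$ be the size of such an orbit. Two distinct lines are independent, so Lemma \ref{lem:index} gives $ds\geq d^{1+\ep}$, that is, $s\geq d^\ep$. By \ref{G:mink}, applied to the action of $G_\om$ on the span of the orbit, the orbit contains $r=\lceil4/\ep\rceil$ independent lines. The subgroup of $G_\om$ stabilizing each of them has index at most $ds^r$ in $G$. A second application of Lemma \ref{lem:index} gives $s\geq d^{(1+\ep)/2-1/r}\geq d^{1/2+\ep/4}$.
\end{proof}

Let $B\subseteq\Omega$ be a block for $G$ which is minimal subject to $n=\abs{B}>1$. We allow $B=\Omega$. The setwise stabilizer $G_B$ induces a primitive group $P$ on $B$. For $\om\in B$ the group $G_\om$ maps onto $P_\om$, so Lemma \ref{lem:subdegree} applies to the orbits of $P_\om$ on $B\setminus\{\om\}$. In particular,
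\[
d^{1/2+\ep/4}\leq n\leq d.
\]
Let $W$ be the span of the lines in $B$, and let $\rho=\dim W$. By \ref{G:mink}, $\rho\to\infty$ as $d\to\infty$.

\begin{lemma}\label{lem:class}
Fix $A>0$ and put $J=\lceil(A+2)/\ep\rceil$. Suppose that $g\in P$ has at most $d^A$ conjugates in $P$. Then for all $\om_1,\ldots,\om_J\in B$, the $2J$ lines $\om_1,g\om_1,\ldots,\om_J,g\om_J$ are linearly dependent.
\end{lemma}
\begin{proof}
An element of $P$ which commutes with $g$ and fixes every $\om_i$ also fixes every $g\om_i$. The preimage in $G_B$ of the group of these elements has index at most $d\cdot d^A\cdot d^J$ in $G$. This is less than $d^{J(1+\ep)}$, so the claim follows from Lemma \ref{lem:index} with $r=2J$.
\end{proof}

\subsection{The group induced on a minimal block}

\begin{lemma}\label{lem:giant}
The group $P$ contains $\Alt(B)$.
\end{lemma}
\begin{proof}
Let $T$ be the socle of $P$. Since $\abs{T}\geq n$ is large, we may ignore finitely many simple groups. By \ref{G:ONS} and the classification there are four cases.

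\smallskip
\emph{Case 1: $P\leq S_b\wr S_\ell$ with $n=b^\ell$ and $\ell\geq2$.} The points which differ from a given point $\om$ in exactly one coordinate form a $P_\om$-invariant set of size $\ell(b-1)\leq\sqrt d\log_2d$. This contradicts Lemma \ref{lem:subdegree}.

\smallskip
\emph{Case 2: $\abs{T}\leq n^2$.} Take $A=2$ in Lemma \ref{lem:class}, which then applies to every $g\in T$. For each $\om\in B$ choose $x_\om\in X\cap\om$. The quadratic form $\phi\mapsto\frac\rho n\sum_{\om\in B}\phi(x_\om)^2$ on the dual space of $W\otimes\R$ is positive definite and $G_B$-invariant. Its dual is a $G_B$-invariant inner product on $W\otimes\R$ such that
\[
\frac1n\sum_{\om\in B}\langle x_\om,w\rangle^2=\frac1\rho\langle w,w\rangle\qquad\text{for all }w.
\]
All the $x_\om$ have the same length, and summing over an orthonormal basis shows that this length is $1$. Hence $\langle x_\om,x_{\om'}\rangle^2$ has mean value $1/\rho$ on $B\times B$.

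Choose $\om_1,\ldots,\om_J\in B$ and $g\in T$ independently and uniformly at random. As $T$ is transitive, any two entries of the list $\om_1,g\om_1,\ldots,\om_J,g\om_J$ form a uniformly distributed element of $B\times B$. Consider the Gram matrix of the corresponding $2J$ unit vectors. The sum of the squares of its off-diagonal entries has expected value less than $4J^2/\rho$, which is less than $1$ for large $d$. So for some choice the Gram matrix is at distance less than $1$ from the identity in the operator norm, and is therefore invertible. This contradicts Lemma \ref{lem:class}.

\smallskip
\emph{Case 3: $T$ is simple of Lie type, of untwisted rank $\ell$ over $\F_q$.} We will bound $\rho$ from below and from above. By \ref{G:lie}, applied to the permutation representation, $n\geq q^{C_2\ell}$. The kernel of $G_B\to P$ acts on each line of $B$ by a character, and having the same character is a $P$-invariant equivalence relation on $B$. By primitivity, the characters are either all different or all equal. In the first case the lines are independent, and $\rho=n$. In the second case the kernel acts on $W$ by scalars, so $P$ embeds in $\PGL(W)$. In both cases
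\begin{equation}\label{eq:rholower}
\rho\geq q^{C_2\ell}.
\end{equation}

There is an element $g\neq1$ of $T$ with at most $q^{O(\ell)}$ conjugates in $P$, where the implied constant is absolute. Indeed, if $\ell\leq8$, then by \ref{G:lie} any element will do. If $\ell>8$, then $T$ is classical, with a natural module of dimension at most $2\ell+1$ over $\F_q$ or $\F_{q^2}$. We take a long root element, which is represented by a matrix differing from the identity by a matrix of rank at most two. There are only $q^{O(\ell)}$ such matrices, and $[P:T]\leq q^{C_1\ell}$. Since $d\geq q^{C_2\ell}$, Lemma \ref{lem:class} applies to $g$ with an absolute constant $A$.

Choose $\om_1,\ldots,\om_j\in B$, with $j\geq0$ maximal, such that $\om_1,g\om_1,\ldots,\om_j,g\om_j$ are independent. Then $j<J$. Let $W_0$ be the span of these lines. By maximality, every $\om\in B$ satisfies $\om\subseteq W_0$ or $g\om\subseteq\om+W_0$. Put $W_g=W_0+\tilde gW_0$, where $\tilde g\in G_B$ lifts $g$. Then $\dim W_g\leq4J$ and
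\[
g\om\subseteq\om+W_g\qquad\text{for all }\om\in B.
\]
Every conjugate of $g$ has such a subspace. The simple group $T$ is generated by conjugates $g_1,\ldots,g_s$ of $g$, and a minimal such list has $s\leq\log_2\abs{T}$. Fix $\om_0\in B$. By induction on the length of a word in the $g_i$, every line in $T\om_0=B$ lies in $\om_0+W_{g_1}+\cdots+W_{g_s}$. Therefore
\[
\rho\leq1+4J\log_2\abs{T}\leq1+4JC_1(\log_2q^\ell)^2.
\]
Together with \eqref{eq:rholower}, this bounds $q^\ell$, and hence $\abs{T}$, in terms of $\ep$. This is impossible for large $d$.

\smallskip
\emph{Case 4: $T=A_b$ and $P\leq S_b$, with $b$ large.} Fix $\om\in B$. The images of $\om$ under the $3$-cycles of $A_b$ form a $P_\om$-invariant set of size at most $b^3$, which is not $\{\om\}$. Lemma \ref{lem:subdegree} gives $[T:T_\om]=n\leq b^6<\binom b7$. By \ref{G:alt}, $T_\om$ lies between the pointwise and the setwise stabilizer of a set $Z$ of $z$ letters, where $1\leq z\leq6$. The complement of $Z$ is the only orbit of $T_\om$ with more than six letters, so $P_\om$ preserves $Z$. Being a maximal subgroup, $P_\om$ is the full stabilizer of $Z$. Thus $B$ can be identified with the set of $z$-element subsets of the $b$ letters.

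The subsets which meet $Z$ in $z-1$ letters form a $P_\om$-invariant set of size $z(b-z)\leq6b$. If $z\geq2$, then $d\geq n\geq\binom b2$, so $6b\leq12\sqrt d$, contrary to Lemma \ref{lem:subdegree}. Hence $z=1$ and $T=\Alt(B)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:structure}}
Let $B_1,\ldots,B_k$ be the translates of $B$, so that $k\leq d/n<\sqrt d<n$. Let $K$ be the kernel of the action of $\Gbar$ on the set of blocks. As $\abs{\Gbar}\geq n!/2>k!$, the group $K$ is nontrivial. Being normal, it acts nontrivially on every block. On $B$ it induces a nontrivial normal subgroup of $P$, which contains $\Alt(B)$ by Lemma \ref{lem:giant}. So the commutator subgroup $K'$ is a subgroup of $\cA$ which maps onto each factor.

Suppose $K'\neq\cA$. By \ref{G:scott} and \ref{G:alt}, there is a $K'$-equivariant bijection between two different blocks. Let $\om$ lie in one of them. The set of fixed points of $K'_\om$ is $G_\om$-invariant and contains a line other than $\om$. It meets each block in at most one line, because $K'_\om$ has index $n$ in $K'$, whereas the stabilizer of two lines of one block has index $n(n-1)$. So this set has at most $k<\sqrt d$ elements, contrary to Lemma \ref{lem:subdegree}. Hence $K'=\cA$. \qed

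\subsection{Two consequences}
The first consequence is that the action on $\Omega$ can be recovered from the abstract group $G$.

\begin{lemma}\label{lem:intrinsic}
The group $E$ is the largest normal $2$-subgroup of $G$, and $\cA$ is the only minimal normal subgroup of $\Gbar$. The stabilizers in $\Gbar$ of the lines are precisely the normalizers of the subgroups of index $n$ in the simple factors of $\cA$.
\end{lemma}
\begin{proof}
The simple factors of $\cA$ are permuted transitively by $\Gbar$, so $\cA$ is a minimal normal subgroup. A permutation of $\Omega$ which centralizes $\cA$ preserves each $B_i$ and centralizes $\Alt(B_i)$, so it is trivial. Hence every nontrivial normal subgroup of $\Gbar$ contains $\cA$. This proves the first two claims. By \ref{G:alt}, the subgroups of index $n$ in $\Alt(B_i)$ are the groups $\Alt(B_i\setminus\{\om\})$ with $\om\in B_i$, and the normalizer of such a group is $\Gbar_\om$.
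\end{proof}

By a \emph{triple} we mean an element of $G$ of order three which induces on $\Omega$ a $3$-cycle within one block. Every such $3$-cycle is induced by a triple: if $g\in G$ is any lift, then $g^6=1$, and we may take $g^4$. Having odd order, a triple fixes all elements of $X$ outside the three lines which it moves.

\begin{lemma}\label{lem:signs}
Suppose that $X=-X$. Then one of the following holds.
\begin{enumerate}[label=(\Roman*)]
\item For every subset of a block with an even number of lines, some element of $E$ changes the sign on exactly these lines.
\item There is a normal subgroup $N$ of $G$, with image $\cA$ in $\Gbar$, such that every orbit of $N$ on $X$ consists of exactly one element from each line of some block.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that two triples $t\neq t'$ induce the same $3$-cycle. Then $t^{-1}t'\in E$ changes the sign on a nonempty set $Z$ of at most three lines of a block. Some conjugate of this element changes the sign on a set obtained from $Z$ by exchanging one member for another line of the block. The product of the two elements changes exactly two signs. Taking products of its conjugates gives (I).

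Now suppose that each $3$-cycle within a block is induced by a unique triple. For $x,y\in X$ write $x\sim y$ if $x=y$ or some triple maps $x$ to $y$. This relation is symmetric. Let $t$ be a triple with $tx=y\neq x$, and let $t'$ be any triple which maps $\Q x$ to $\Q y$. If $t'\neq t$, then conjugating $t$ by a suitable triple which fixes $x$ and $y$ gives a triple inducing the same $3$-cycle as $t'$, and this triple must be $t'$. In either case $t'x=y$.

It follows that each $x$ is related to exactly one element on each line of its block. Moreover, if $x\sim y\sim z$ lie on three different lines, then the triple inducing $(\Q x\ \Q y\ \Q z)$ maps $x$ to $y$ and $y$ to $z$, so that $x\sim z$. Hence $\sim$ is an equivalence relation. Its classes are the orbits of the normal subgroup $N$ generated by all triples, and (II) holds.
\end{proof}

\section{The second iterate}\label{sec:second}
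\subsection{Mahler measures which have small measure}
We prove a statement which also covers reducible polynomials.

\begin{prop}\label{prop:second}
Fix $0<\ep<1/2$. Let $f\in\Z[x]$ be nonzero, and let $D$ be the degree of $\beta=M(f)$. Suppose that $D$ is sufficiently large in terms of $\ep$, and that $m(\beta)\leq D^{1/2-\ep}$. Then either
\begin{enumerate}[label=(\roman*)]
\item $M(\beta)=\beta$, or
\item $\beta$ is conjugate to one of $\pm\beta^{-1}$, and $M(\beta)\leq\beta^2$.
\end{enumerate}
If $f$ is the minimal polynomial of an algebraic number, then $M(\beta)=\beta^2$ in case (ii).
\end{prop}
\begin{proof}
By Lemma \ref{lem:perron}, the results of Section \ref{sec:galois} apply to $\beta$. We use the notation $X,\Omega,G,E,\cA,n,k$ of that section for $\beta$, and let $L$ be the Galois closure of $\Q(\beta)$. Put $x=[\beta]$, and fix a triple $t$ which moves the line $\Q x$.

An automorphism which fixes $\beta$ permutes the large roots of $f$, and hence those of each irreducible factor of $f$. So the Mahler measures of these factors lie in $L$. By Lemma \ref{lem:reduction}(ii),
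\begin{equation}\label{eq:factor}
\beta=aM(\gamma_1)\cdots M(\gamma_s),
\end{equation}
where $a\geq1$ is rational and the $\gamma_i\in L$ are torsion-free. If $f$ is a minimal polynomial, we can take $s=1$.

Let $\gamma$ be one of the $\gamma_i$, and suppose that $t$ moves some conjugate of $\gamma$. We claim that
\begin{equation}\label{eq:claim}
M(\gamma)=M(\beta)^\mu\quad\text{for some rational }\mu>0.
\end{equation}
Let $d$ be the degree of $\gamma$, and let $H$ be the kernel of the action of $G$ on the conjugates of $\gamma$. If $H$ had nontrivial image in $\Gbar$, this image would contain $\cA$ by Lemma \ref{lem:intrinsic}. Then $t\in HE$, and since $HE/H$ is a $2$-group, $t\in H$. This is not the case, so $H\leq E$.

It follows that $\abs{\cA}$ divides $\abs{G/H}$, which divides $d!$. The exponent of $3$ in $d!$ is less than $d/2$, and its exponent in $\abs{\cA}$ is at least $k\lfloor n/3\rfloor\geq kn/4\geq D/8$. Hence $d\geq D/4$. Being torsion-free and irrational, $\gamma$ is not a root of unity, and for large $D$ we obtain
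\[
0<m(\gamma)\leq\log\beta\leq m(\beta)\leq D^{1/2-\ep}\leq d^{1/2-\ep/2}.
\]
So Section \ref{sec:galois} applies to $\gamma$ as well, with $\ep/2$ in place of $\ep$. The Galois group belonging to $\gamma$ is $G/H$, and its largest normal $2$-subgroup is $E/H$. By Lemma \ref{lem:intrinsic}, the group induced on the lines of $\gamma$ is again $G/E$, and the lines of $\gamma$ have the same stabilizers as the lines of $\beta$.

After replacing $\gamma$ by a conjugate, we may therefore assume that the stabilizer of $\beta$ preserves $\{\pm[\gamma]\}$. Then
\[
[\Q(\beta,\gamma):\Q]\leq2D\qquad\text{and}\qquad h(\beta)h(\gamma)\leq4D^{-1-2\ep}.
\]
For large $D$, Theorem \ref{thm:AD} with $r=2$ shows that $[\gamma]$ is a rational multiple of $[\beta]$. Now \eqref{eq:claim} follows from \eqref{eq:scaling}.

If $t$ fixes all conjugates of $\gamma_i$, then it fixes $M(\gamma_i)$. This cannot happen for every $i$, as $t$ moves $\beta$. So \eqref{eq:factor} and \eqref{eq:claim} give
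\begin{equation}\label{eq:relation}
M(\beta)=(\beta/\xi)^\lambda,
\end{equation}
where $\lambda>0$ is rational, and $\xi\in L$ is a real number with $\xi\geq1$ and $t\xi=\xi$. If $s=1$, then $\xi=a$.

The class $[M(\beta)]$ is the sum of those $y\in X$ for which $\log\abs{y}>0$. Each line contains at most one such $y$. Hence the three lines moved by $t$ contribute $x+u_1tx+u_2t^2x$ to this sum, with $u_1,u_2\in\{-1,0,1\}$, and the value $-1$ can occur only if $X=-X$. The remaining terms are fixed by $t$. By \eqref{eq:relation}, the vector
\[
\big((1-\lambda)+u_1t+u_2t^2\big)x
\]
is fixed by $t$. So the nonzero vector $(t-1)x$ is annihilated by $(1-\lambda)+u_1t+u_2t^2$. It is also annihilated by $1+t+t^2$, which is irreducible as a polynomial over $\Q$. Therefore
\[
1-\lambda=u_1=u_2.
\]
Since $\lambda>0$, we conclude that $\lambda\in\{1,2\}$.

If $\lambda=1$, then $M(\beta)=\beta/\xi\leq\beta$, and (i) holds. If $\lambda=2$, then $M(\beta)\leq\beta^2$ and $X=-X$. So $\beta$ has a conjugate $\zeta/\beta$, where $\zeta$ is a root of unity. By \eqref{eq:scaling} this conjugate lies in the real field $\Q(\beta)$, so $\zeta=\pm1$ and (ii) holds. In this case $\beta$ is a unit, hence so are $M(\beta)$ and $\xi$. If $s=1$, then $\xi$ is rational, and thus $\xi=1$.
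\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
We may assume $\ep<1/2$. For large $D$, Proposition \ref{prop:second} gives $m(\beta)>D^{1/2-\ep}$. For the remaining values of $D$, note that $\beta>1$, so $m(\beta)>0$. By Northcott's theorem, the positive values of $m$ in bounded degree have a positive minimum.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
In (i), Theorem \ref{thm:second} bounds the degree of $\beta$, and Northcott's theorem applies.

For (ii), suppose that $\gamma\neq\beta$ lies in the orbit of $\beta\in M(\Qbar)$. Then $\beta<M(\beta)\leq\gamma$. By (i), only finitely many such $\beta$ have $M(\beta)\neq\beta^2$. If $M(\beta)=\beta^2$, then $M^j(\beta)=\beta^{2^j}$ for all $j$ by \eqref{eq:scaling} (compare \cite[Lemma 2.1]{FPZ2}). So $\beta$ has the same degree as $\gamma$, and Northcott's theorem leaves finitely many possibilities.

Finally, suppose $M^j(\al)=\gamma$. If $\gamma$ is not a fixed point, or if $j$ is minimal, then $M(\al),\ldots,M^j(\al)$ are distinct. So $j$ is bounded in terms of $\gamma$, which gives the last two assertions.
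\end{proof}

\begin{rmk}
Boyd \cite{Boyd} showed that the positive root of $x^D-x-1$ is not a Mahler measure for $D>3$, answering a question from \cite{AdlerMarcus}. Proposition \ref{prop:second} shows that in large degree this is a general phenomenon. Let $\beta$ have large degree $D$, and let the coefficients of its minimal polynomial be at most $\exp(D^{1/2-2\ep})$ in absolute value. Then $m(\beta)\leq D^{1/2-\ep}$ by Landau's inequality. Unless $\beta$ is a Pisot number or is conjugate to one of $\pm\beta^{-1}$, it is not the Mahler measure of any integer polynomial.
\end{rmk}

\subsection{Sharpness of Theorem \ref{thm:second}}\label{sec:examples}
The exception $M(\beta)=\beta$ is necessary, because for every $D\geq2$ the polynomial $x^D-3x^{D-1}+1$ defines a Pisot number of degree $D$ which is less than $3$. The next example shows that the second exception is necessary too.

\begin{example}
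For $e\geq3$ let
\[
F(x)=x^e-(2+\sqrt6)x^{e-1}-(2-\sqrt6)x+1.
\]
By Rouch\'e's theorem, $F$ has $e-1$ roots in the open unit disc. As $F(1)<0<F(5)$, the remaining root $\al$ lies in $(1,5)$. Suppose that $F$ had a nonconstant monic factor over $\Q(\sqrt6)$ not vanishing at $\al$. Its constant term would be a unit with absolute value in $(1/5,1)$. This is impossible, since the fundamental unit is $5+2\sqrt6$. So $F$ is irreducible over $\Q(\sqrt6)$.

The Galois conjugate of $F$ is $x^eF(1/x)\neq F(x)$. Hence $\al$ has degree $2e$, and $M(\al)=M(F)^2=\al^2$. The $e-1\geq2$ other large conjugates of $\al$ have product of absolute value $\al$, so each of them has absolute value less than $\al$. Thus $\al$ is torsion-free. By \eqref{eq:scaling}, $\beta=M(\al)<25$ has degree $2e$ and satisfies $M(\beta)=\beta^2$.
\end{example}

The exponent $1/2$ is attained by the following family.

\begin{example}
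Let $p$ be a large prime. The polynomial $x^p+3x^{p-2}+1$ has $p-2$ roots $\al_3,\ldots,\al_p$ in the open unit disc and two large roots $\al_1,\al_2$. It has no real root with $\abs{x}\geq1$, so $\al_2=\overline{\al_1}$. Every nonconstant factor over $\Z$ must have a large root, so the polynomial is irreducible. Since $p$ is prime and the roots do not all have the same absolute value, $\al_1$ is torsion-free. Landau's inequality gives $M(\al_1)\leq\sqrt{11}$.

By Proposition \ref{prop:structure}, in which necessarily $n=p$, the Galois group contains $A_p$. By Lemma \ref{lem:perron}, $\beta=M(\al_1)=\al_1\al_2$ has degree $D=\binom p2$, and its conjugates are the $\al_i\al_j$ with $i<j$. Therefore
\[
M(\beta)\geq\prod_{j\neq1}\abs{\al_1\al_j}=\beta^{(p-2)/2}>\beta^2,
\]
while $m(\beta)\leq2Dh(\al_1)=(p-1)\,m(\al_1)<2\sqrt D$.
\end{example}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
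Choose $d_0\geq3$ so large that, for $d\geq d_0$, the results of Section \ref{sec:galois} hold with $\ep=1/4$, and every integer $n\geq d^{9/16}$ satisfies
\begin{equation}\label{eq:d0}
d<\binom n2<2^{n-2}.
\end{equation}
By Northcott's theorem, there is a constant $c\in(1,1.3)$ such that no number of degree less than $d_0$ has its Mahler measure in $(1,c)$. If $1<M(\al)<c$, then $\al$ is a unit, and by Smyth's theorem \cite{Smyth} it is conjugate to $\al^{-1}$.

Every point in the orbit of a unit $\al$ is, up to sign, a product of conjugates of $\al$, with repetitions allowed. So its class lies in $V_\al$. Theorem \ref{thm:main} is therefore a consequence of the following proposition.

\begin{prop}\label{prop:main}
Let $1<M(\al)<c$, and let $\theta>1$ be a fixed point of $M$ with $[\theta]\in V_\al$. Then $\theta=\tau^j$ for some Salem number $\tau\leq M(\al)$ and some integer $j\geq1$.
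\end{prop}
\begin{proof}
We use induction on $d=\deg\al$. By Lemma \ref{lem:reduction}(i) we may assume that $\al$ is torsion-free. We have $d\geq d_0$, and \eqref{eq:small} holds with $\ep=1/4$. We use the notation of Section \ref{sec:galois}, and note that $X=-X$ and $n\geq d^{9/16}$. The number $\theta$ is torsion-free and its class lies in $V_\al$, so it is a unit in the Galois closure of $\Q(\al)$. By Lemma \ref{lem:rank},
\[
\deg\theta\leq2\dim V_\theta\leq2\dim V_\al\leq d.
\]

Let $U$ be the $\Q$-vector space generated by symbols $e_x$, for $x\in X$, subject only to the relations $e_{-x}=-e_x$. The map $e_x\mapsto x$ is a $G$-equivariant surjection $U\to V_\al$. By Maschke's theorem it has an equivariant section. Let $v\in U$ be the image of $[\theta]$ under this section. Then $v\neq0$, and $v$ has the same stabilizer as $\theta$. By \eqref{eq:d0}, the orbit of $v$ has fewer than $\binom n2$ elements.

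We will use the following observation.
\begin{itemize}
\item[$(*)$] A function on $\Omega$ with fewer than $\binom n2$ translates under $\cA$ is constant on every block, except possibly at one single line of $\Omega$.
\end{itemize}
Indeed, if the function on some block is not constant up to one exception, then some union of its level sets in that block has between $2$ and $n-2$ elements. This gives at least $\binom n2$ translates. Exceptions in two different blocks give at least $n^2$ translates.

We now distinguish cases according to Lemma \ref{lem:signs}. When (II) holds, we write $\pi=\abs{N}^{-1}\sum_{g\in N}g$.

\smallskip
\emph{Case 1: (I) holds.} If $v$ had nonzero coefficients on $n-1$ lines of one block, then the even sign changes would give at least $2^{n-2}$ translates of $v$, contrary to \eqref{eq:d0}. Applying $(*)$ to the characteristic function of the support of $v$, we find that this support is a single line. After replacing $\al$ by a conjugate, we thus have $[\theta]=\lambda[\al]$ with a rational $\lambda>0$.

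It follows that $\al$ is the only large conjugate of $\al$. As $\al$ is conjugate to $\al^{-1}$ and $d>2$, the number $M(\al)=\pm\al$ is a Salem number. Moreover $\theta=M(\al)^\lambda$, and $\Q(\theta)=\Q(\al)$ by \eqref{eq:scaling}. Write $\lambda=j/l$ with coprime positive integers $j,l$, and choose $a,b\in\Z$ with $aj+bl=1$. Then
\[
\tau=\theta^aM(\al)^b=M(\al)^{1/l}
\]
lies in $\Q(\al)$ and its $l$-th power is the Salem number $M(\al)$. So $\tau$ is a Salem number, $\tau\leq M(\al)$ and $\theta=\tau^j$.

\smallskip
\emph{Case 2: (II) holds and $\pi[\theta]=0$.} We show that this is impossible. For $x\in X$ put
\[
v_x=e_x-\frac1n\sum_{y\in Nx}e_y.
\]
These vectors are pairwise distinct, and they satisfy $gv_x=v_{gx}$, $v_{-x}=-v_x$ and $\sum_{y\in Nx}v_y=0$.

Choose one $N$-orbit in $X$ over each block. The corresponding symbols $e_x$ form a basis of $U$, indexed by $\Omega$, which $N$ permutes through $\cA$. Since $\pi v=0$, the coefficients of $v$ sum to zero on each block. By $(*)$, we have $v=\lambda v_x$ for some $x\in X$ and $\lambda\in\Q^*$.

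So the conjugates of $\theta$ can be labelled bijectively as $\theta_y$, for $y\in X$, in such a way that
\[
\theta_x=\theta,\qquad[\theta_{-y}]=-[\theta_y],\qquad\sum_{y\in Nx}[\theta_y]=0.
\]
As $\theta>1$, there is some $y\in Nx$ with $\abs{\theta_y}<1$. Then $\theta_{-y}$ is large. It is different from $\theta$, because $-y\notin Nx$. This contradicts $M(\theta)=\theta$.

\smallskip
\emph{Case 3: (II) holds and $\pi[\theta]\neq0$.} Let $\eta$ be the product of the $n$ numbers in the $N$-orbit of $\al$. Then $\pi V_\al=V_\eta$, and this space is nonzero. By \eqref{eq:norm}, $\deg\eta<d$ and $1<M(\eta)\leq M(\al)$.

Let $O$ be the $N$-orbit of $\theta$, and let $\theta'$ be the product of its members. Then $[\theta']=\abs{O}\,\pi[\theta]$ is a nonzero element of $V_\eta$. Since $N$ is normal, the conjugates of $\theta'$ are the products over the various $N$-orbits of conjugates of $\theta$. For orbits other than $O$ these products are not large. By Kronecker's theorem, $\theta'$ itself must be large. Being its only large conjugate, it is real, and $\abs{\theta'}>1$ is a fixed point of $M$. By the induction hypothesis, $\abs{\theta'}=\tau^j$ for a Salem number $\tau\leq M(\eta)\leq M(\al)$.

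It remains to show that $O=\{\theta\}$, for then $\theta=\theta'=\tau^j$. As $\theta'$ has a conjugate on the unit circle, so does $\theta$. Hence $\theta$ is a Salem number. Inversion commutes with the Galois action, so it permutes the $N$-orbits of conjugates of $\theta$. Complex conjugation normalizes $N$ and fixes $\theta$, so it preserves $O$. Suppose that $O$ contains some $\theta_1\neq\theta$. Then either $\theta_1^{-1}=\theta$, or $\abs{\theta_1}=1$ and $\theta_1^{-1}=\overline{\theta_1}$. In both cases $\theta_1^{-1}\in O$, so $O$ is closed under inversion. This gives $\theta'=1$, a contradiction. The proposition, and with it Theorem \ref{thm:main}, is proved.
\end{proof}

\end{document}
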